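\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\tX}{\tilde X}
\newcommand{\cO}{\mathcal{O}}

\title{On Kodaira vanishing in $L^p$ and with Banach coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

The vanishing theorem of Kodaira, Akizuki and Nakano remains true on an infinite covering $Y$ of a complex projective manifold $X$ if one uses square integrable forms: we have $H^q_{(2)}(Y,\Omega^r\otimes L)=0$ for $L$ ample and $r+q>\dim X$ (\cite{AV}, \cite{CD} 4.3). The groups $H^q_{(p)}$ are defined for other exponents as well (cf.\ \cite{E}), and $p=1$ and $p=\infty$ are the basic ones for automorphic forms (\cite{K} Chapter 7). Our problem is to find a numerical condition on $L$ under which they vanish.

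For $p\ne2$ there are good estimates in one variable (\cite{B}). On coverings of higher dimensional varieties, growth conditions other than $L^2$ have been treated by passing to a power $L^N$, where $N$ depends on the metric geometry of the covering (\cite{N}, \cite{La}, \cite{LZ}). In the $L^1$ theory of Lu and Zelditch \cite{LZ}, the power has to be large compared with the growth rate of the fundamental group, and they leave open the problem of making it effective.

We show that the canonical divisor alone controls the situation. For $1\le p\le2$, the vanishing holds on every covering as soon as
\[
L\ \text{is ample and}\ L-\Bigl(\frac2p-1\Bigr)K_X\ \text{is nef}
\]
(Theorem~\ref{main}). For each rational $p<2$, the coefficient $2/p-1$ is the smallest one which works in all dimensions (Example~\ref{ball}). If $L-K_X$ is nef, the vanishing holds for all $1\le p\le\infty$, and even with coefficients in an arbitrary bounded representation of $\pi_1(X)$ on a Banach space (Theorem~\ref{banach}). We do not determine the best coefficient in a fixed dimension, nor the best one for $p>2$.

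The main work is in \S1, where we construct an integrable function on the universal covering whose logarithm is plurisubharmonic up to an error bounded in terms of $K_X$. It is used in \S2 to prove the $L^p$ theorem, together with a version of Kawamata--Viehweg type and a dual version. Banach coefficients are reduced to the case $p=1$ in \S3.

The following notation is used throughout. $X$ is a connected complex projective manifold of dimension $n$, $\tX$ its universal covering, and $\Gamma$ the group of deck transformations, which acts on forms by $\gamma f=(\gamma^{-1})^*f$. We fix a compact set $D\subset\tX$ such that the translates of its interior cover $\tX$. A {\em covering} $\pi:Y\to X$ is unramified, but need not be Galois or connected. Bundles and metrics on $X$ are pulled back without change of notation.

For a holomorphic vector bundle $E$ on $X$, we denote by $H^q_{(p)}(Y,E)$ the cohomology of the complex of $E$-valued $(0,q)$-forms $f$ on $Y$ such that $f$ and the distribution $\db f$ are in $L^p$. We do not take the closure of the image, so the vanishing means that $\db u=f$ is solvable in $L^p$.

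We shall use the following standard facts (\cite{AV}, \cite{D}). Let $(Y,\Omega)$ be a K\"ahler manifold of dimension $n$, $N$ a hermitian line bundle with curvature form $i\Theta$, and $\lambda>0$. We consider $N$-valued $(r,q)$-forms with $r+q>n$.

(A) Assume that $\Omega$ is complete, and that either $i\Theta=\lambda\Omega$, or $r=n$ and $i\Theta\ge\lambda\Omega$. Then
\[
\Vert\db f\Vert^2+\Vert\db^*f\Vert^2\ge\lambda\Vert f\Vert^2
\]
for all $f$ in the domains of both operators. For any complex of closed densely defined operators between Hilbert spaces, such an inequality implies exactness at the term in question.

(B) If $r=n$ and $i\Theta\ge\lambda\Omega$, then closed $L^2$ forms have $L^2$ primitives even if $\Omega$ is not complete, provided that $Y$ carries some complete K\"ahler metric. Moreover, an equation $\db u=f$ between locally $L^2$ forms which holds outside a nowhere dense analytic subset holds everywhere.

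\section{Integrable weights}

A positive $C^\infty$ function $w$ on $\tX$ is called a {\em weight} if it has the following three properties:

(W1) $\int_{\tX}w<\infty$.

(W2) For each $k\ge1$, there is a constant $C_k$ such that $|\nabla^kw|\le C_kw$.

(W3) For each $\gamma\in\Gamma$, there is a constant $C_\gamma$ such that $\gamma w\le C_\gamma w$.

\noindent
By (W2), the supremum of $w$ on a ball of fixed radius is at most a constant times its integral on that ball. In particular, a weight is bounded.

\begin{Thm}\label{weight}
Let $L$ be an ample line bundle on $X$, with a hermitian metric whose curvature form $\omega$ is positive. Let $\tau$ be a positive real number such that $\tau L-K_X$ is nef. Then there exist a weight $w$ and a positive number $t<\tau$ such that
\begin{equation}\label{psh}
t\omega+\ddb\log w\ge0.
\end{equation}
\end{Thm}

If $-K_X$ is nef, then $t$ can be arbitrarily small. This should be compared with the subexponential growth of $\Gamma$ proved in that case in \cite{DPS}.

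We shall start with a large $t$ and decrease it step by step: a weight produces holomorphic sections, and the sections produce a better weight. Iterations of this kind are due to Tsuji \cite{T} and to Berndtsson and P\u aun \cite{BP}. The following lemma, which rests on the geometric series of Rubio de Francia \cite{R}, restores (W2) and (W3) at each step.

\begin{Lem}\label{average}
Let $0<\sigma\le1$, and let $g\ge0$ be a $C^\infty$ function on $\tX$ which is positive on $D$. Assume that there are a function $m:\Gamma\to[0,\infty)$ with $\sum_\gamma m(\gamma)^\sigma<\infty$ and constants $C_k$ such that $|\nabla^kg|\le C_km(\gamma)$ on $\gamma D$ for all $k\ge0$ and $\gamma\in\Gamma$. Then there are positive numbers $c(\gamma)$ such that $G=\sum_\gamma c(\gamma)\,\gamma g$ converges in the $C^\infty$ topology and $G^\sigma$ is a weight.
\end{Lem}

\begin{proof}
By increasing $m$, we may assume that $m\ge1$ on a finite symmetric set $S$ of generators of $\Gamma$. Since $\sigma\le1$, the expression $\sum_\gamma m(\gamma)^\sigma$ is subadditive in $m$, and submultiplicative for the convolution. We choose $\epsilon>0$ with $\epsilon^\sigma\sum_\gamma m(\gamma)^\sigma<1$, and put
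\[
c=\sum_{k\ge0}\epsilon^km^{*k}.
\]
Then $c$ is positive everywhere, $\sum_\gamma c(\gamma)^\sigma<\infty$, and $c*m=m*c\le\epsilon^{-1}c$.

For $\delta\in\Gamma$, we have on $\delta D$
\[
\sum_\gamma c(\gamma)|\nabla^k(\gamma g)|\le C_k\sum_\gamma c(\gamma)m(\gamma^{-1}\delta)\le C_k\epsilon^{-1}c(\delta),
\qquad G\ge c(\delta)\min_Dg.
\]
Hence the series converges with all its derivatives, $G$ is uniformly comparable to $c(\delta)$ on $\delta D$, and $G$ satisfies (W2). For $s\in S$, we have $c(s\delta)\le(m*c)(\delta)\le\epsilon^{-1}c(\delta)$, so $G$ satisfies (W3). Both properties pass to $G^\sigma$, which is integrable because $\sum c(\delta)^\sigma<\infty$.
\end{proof}

We shall not have enough positivity to construct sections with prescribed values by means of singular metrics. The next lemma gets them from $X$ instead. It uses Poincar\'e series (cf.\ \cite{K} Chapter 7), but no estimate of the Bergman kernel.

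\begin{Lem}\label{free}
Let $M$ be a globally generated line bundle on $X$, and $\mu$ a weight. Let $\mathcal{H}^q$ be the space of $M$-valued $(0,q)$-forms $f$ on $\tX$ with $\int|f|^2\mu^{-1}<\infty$. Assume that, for each $q\ge1$, every $\db$-closed element of $\mathcal{H}^q$ has a primitive in $\mathcal{H}^{q-1}$. Then the holomorphic sections in $\mathcal{H}^0$ have no common zeros.
\end{Lem}

\begin{proof}
The group $\Gamma$ acts on $\mathcal{H}^q$ by (W3), and $\mathcal{H}^0\subset L^1$ by (W1) and the Cauchy--Schwarz inequality. For $q\ge1$, we choose a linear map $R$ which assigns a primitive in $\mathcal{H}^{q-1}$ to each closed element of $\mathcal{H}^q$. Let $\mathcal{A}^q\subset\mathcal{H}^q$ be the subspace of smooth forms with compact support. We fix a smooth function $\chi$ with compact support such that $\sum_\gamma\gamma\chi=1$.

We construct $\Gamma$-equivariant linear maps $T_q:\mathcal{A}^q\to\mathcal{H}^{q-1}$ for $q\ge1$ such that
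\[
\db T_q=P_q,\qquad\text{where}\quad P_q=\mathrm{id}-T_{q+1}\db,
\]
by descending induction, starting from $T_q=0$ for $q>n$. If $T_{q+1}$ is already constructed, then $P_q$ is equivariant, and $\db P_q=\db-P_{q+1}\db=0$. So we can define
\[
T_qf=\sum_\gamma\gamma\,RP_q(\chi\cdot\gamma^{-1}f).
\]
This is a finite sum, it is equivariant in $f$, and $\db T_qf=\sum_\gamma P_q((\gamma\chi)f)=P_qf$. We also obtain $\db P_0=0$, so the values of $P_0$ are holomorphic.

Let $s\in H^0(X,M)$, regarded as an invariant section on $\tX$. We put $f=\db(\chi s)$ and $F=P_0(\chi s)=\chi s-T_1f$. For $u\in\mathcal{H}^0$, the series $\mathrm{Tr}\,u=\sum_\gamma\gamma u$ converges in $L^1_{\mathrm{loc}}$, and $\mathrm{Tr}(\gamma u)=\mathrm{Tr}\,u$. Since $\sum_\gamma\gamma^{-1}f=\db s=0$, we have
\[
\mathrm{Tr}\,T_1f=\mathrm{Tr}\,RP_1\Bigl(\chi\sum_\gamma\gamma^{-1}f\Bigr)=0.
\]
Therefore $\sum_\gamma\gamma F=s$. The convergence is locally uniform because $F$ is holomorphic. Thus, at any point where $s$ does not vanish, one of the sections $\gamma F\in\mathcal{H}^0$ does not vanish.
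\end{proof}

\begin{proof}[Proof of Theorem~\ref{weight}]
We use $\omega$ as the K\"ahler metric. Let $J$ be the set of positive numbers $t$ for which some weight satisfies (\ref{psh}).

{\em Step 1.} We fix the constants. Lemma~\ref{average}, applied to a function $g$ with compact support, gives a weight $v$. Since $\ddb\log v$ is bounded, $J$ contains a number $t_0\ge\tau$. We take $\beta>0$ such that $|\db\log v|\le\beta$. For a small $\lambda>0$, we put
\[
b=\frac{\sqrt\lambda}{\beta},\qquad \tau_1=\frac{\tau+2\lambda}{1+b}.
\]
We choose $\lambda$ so small that $2\lambda<\tau b$, that is, $\tau_1<\tau$. Finally, we fix an integer $j\ge t_0+\tau+2\lambda$ such that $M=jL$ is globally generated.

Now let $t\in J$ with $\tau\le t\le t_0$, and let $w$ be a corresponding weight. We define $a$ by
\[
j=at+\tau+2\lambda.
\]
Then $1\le a\le j/\tau$. Since $v$ and $w$ are bounded, $\mu=w^av^b$ is a weight.

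{\em Step 2.} We check the assumption of Lemma~\ref{free} for $M$ and $\mu$. The $M$-valued $(0,q)$-forms are the $(n,q)$-forms with values in
\[
N=jL-K_X=(at+\lambda)L+\bigl((\tau+\lambda)L-K_X\bigr).
\]
The last term is ample, so $N$ has a smooth metric $h_N$ on $X$ with curvature at least $(at+\lambda)\omega$. By (\ref{psh}), the metric $h_Nw^{-a}$ on $\tX$ has curvature at least $\lambda\omega$. Thus the inequality in (A) holds for this metric and all $q\ge1$.

The factor $v^{-b}$ is treated as a perturbation, as in the estimates of Agmon and of Donnelly and Fefferman \cite{DF}. Multiplication by $v^{-b/2}$ is an isometry from the $L^2$ space of $h_N\mu^{-1}$ to that of $h_Nw^{-a}$. It transforms $\db$ into $\db_\xi=\db+\xi\wedge$, where $\xi=\frac b2\db\log v$. Since $|\xi|\le\sqrt\lambda/2$, the operators $\db_\xi$ and $\db_\xi^*$ have the same domains as $\db$ and $\db^*$. From $|\xi\wedge f|^2+|(\xi\wedge)^*f|^2=|\xi|^2|f|^2$ and the triangle inequality, we obtain
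\[
\bigl(\Vert\db_\xi f\Vert^2+\Vert\db_\xi^*f\Vert^2\bigr)^{1/2}\ge\frac{\sqrt\lambda}2\Vert f\Vert.
\]
Hence the complex is exact in positive degrees.

{\em Step 3.} By Lemma~\ref{free}, there are finitely many holomorphic sections $F_l\in\mathcal{H}^0$ such that $g=\sum_l|F_l|^2$ is positive on $D$. Here $M$ has the metric induced from $L$. Let $\sigma=1/(1+a+b)$. By H\"older's inequality,
\[
\int g^\sigma\le\Bigl(\int gw^{-a}v^{-b}\Bigr)^\sigma\Bigl(\int w\Bigr)^{a\sigma}\Bigl(\int v\Bigr)^{b\sigma}<\infty.
\]
Let $D'$ be a compact neighborhood of $D$, and $m(\gamma)=\sup_{\gamma D'}g$. The mean value inequality for the functions $|F_l|^{2\sigma}$ gives $\sum_\gamma m(\gamma)^\sigma<\infty$, and the Cauchy estimates give $|\nabla^kg|\le C_km(\gamma)$ on $\gamma D$. Lemma~\ref{average} now yields a weight $G^\sigma$, where
\[
G=\sum_{\gamma,l}c(\gamma)|\gamma F_l|^2.
\]
Since the $\gamma F_l$ are holomorphic sections of $jL$, we have $j\omega+\ddb\log G\ge0$. Therefore $J$ contains
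\[
t'=\sigma j=\frac{at+(1+b)\tau_1}{1+a+b}.
\]
We have
\[
t-t'=\frac{1+b}{1+a+b}(t-\tau_1)\ge\frac{\tau-\tau_1}{1+j/\tau}.
\]
The right hand side is positive and independent of $t$ and $w$. Starting from $t_0$, we thus reach an element of $J$ smaller than $\tau$ in finitely many steps.
\end{proof}

\section{Vanishing in $L^p$}

Let $\pi:Y\to X$ be a covering and $1\le p\le\infty$. For an open set $U\subset X$, let $\cO_{(p)}(U)$ be the space of holomorphic functions on $\pi^{-1}(U)$ which are in $L^p$ over each relatively compact subset of $U$. As in the case $p=2$ (\cite{CD} 3.5), we have
\begin{equation}\label{dolb}
H^q_{(p)}(Y,E)\cong H^q(X,E\otimes\cO_{(p)}).
\end{equation}
Indeed, a $\db$-closed $L^p$ form $f$ of type $(0,q)$, $q\ge1$, on a ball has a primitive whose $L^p$ norm is at most $C\Vert f\Vert_p$ (\cite{O}). We apply this on every sheet over a small ball. It follows that the forms which are in $L^p$ together with their $\db$, locally over $X$, give a fine resolution of $E\otimes\cO_{(p)}$.

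The next lemma adapts a weight to a given cohomology class.

\begin{Lem}\label{adapt}
Let $1\le p<\infty$, and let $w$ be a weight satisfying (\ref{psh}). Then every class in $H^q_{(p)}(Y,E)$ has a smooth representative $f$ with the following property. On the union of the components of $Y$ where $f$ is not identically zero, there is a positive integrable $C^\infty$ function $W$ which satisfies (W2) and
\[
|f|^p\le CW,\qquad t\omega+\ddb\log W\ge0
\]
for a constant $C$.
\end{Lem}

\begin{proof}
We fix a point $\tilde x\in\tX$ over $x\in X$. For $y\in\pi^{-1}(x)$, let $\pi_y:\tX\to Y$ be the map over $X$ which sends $\tilde x$ to $y$. The sets $\pi_y(D)$ cover $Y$.

By (\ref{dolb}), the class comes from a \v Cech cocycle of $E\otimes\cO_{(p)}$ on a finite open cover of $X$. Let $f$ be the smooth form obtained from it by a partition of unity on $X$. The mean value inequality for the holomorphic components of the cocycle shows that the numbers $m_y=\sup_{\pi_y(D)}|f|^p$ have a finite sum. We put
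\[
W(z)=\sum_ym_y\sum_{z'\in\pi_y^{-1}(z)}w(z').
\]
Then $\int_YW=\sum_ym_y\int_{\tX}w<\infty$. By (W2) for $w$, the series converges locally uniformly with all its derivatives, and $W$ satisfies (W2) with the same constants. It is positive on the components in question, and $W\ge m_y\min_Dw$ on $\pi_y(D)$, which gives the first inequality. The second holds because a sum of functions with plurisubharmonic logarithms again has a plurisubharmonic logarithm.
\end{proof}

\begin{Thm}\label{main}
Let $1\le p\le2$ and $\theta=2/p-1$. Let $L$ be an ample line bundle on $X$ such that $L-\theta K_X$ is nef. Then, for every covering $Y$ of $X$,
\[
H^q_{(p)}(Y,\Omega^r\otimes L)=0\qquad\text{for }r+q>n.
\]
Moreover, every $\db$-closed $L^p$ form $f$ of such a type has a primitive $u$ with $\Vert u\Vert_p\le C\Vert f\Vert_p$, where $C$ is independent of $Y$.
\end{Thm}

\begin{proof}
The case $p=2$ is (A), so we assume that $\theta>0$. We apply Theorem~\ref{weight} with $\tau=1/\theta$, and take $f$ and $W$ as in Lemma~\ref{adapt} for a given class. We discard the components of $Y$ on which $f$ vanishes identically.

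If we multiply the metric of $L$ by $W^{-\theta}$, its curvature becomes $\Omega=\omega+\theta\,\ddb\log W$. We have
\[
(1-\theta t)\omega\le\Omega\le C\omega,
\]
where the upper bound comes from (W2). Since $\theta t<1$, the form $\Omega$ is a complete K\"ahler metric which is uniformly equivalent to $\omega$. Furthermore,
\[
\int|f|^2W^{-\theta}\le C\int W^{2/p-\theta}=C\int W<\infty.
\]
By (A), there is a form $u$ such that $\db u=f$ and $\int|u|^2W^{-\theta}<\infty$. Since $\theta p/2=1-p/2$, H\"older's inequality gives
\begin{equation}\label{holder}
\int|u|^p\le\Bigl(\int|u|^2W^{-\theta}\Bigr)^{p/2}\Bigl(\int W\Bigr)^{1-p/2}<\infty.
\end{equation}
This proves the vanishing.

The closed operator $\db$ therefore has closed range, and the open mapping theorem gives a constant $C$ for each $Y$. If the best constants were unbounded along a sequence of coverings, there would be no constant for their disjoint union.
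\end{proof}

Thus no condition besides ampleness is needed if $-K_X$ is nef. If $K_X$ is ample, then $H^q_{(p)}(Y,mK_X)=0$ for all $q>0$, $m\ge2$ and $1\le p\le2$.

For $r=n$ we can allow a boundary. In the following statement one may take $A=K_X$ when $K_X$ is nef.

\begin{Thm}\label{KV}
Let $1\le p\le2$ and $\theta=2/p-1$. Let $A$ be a nef $\mathbb{Q}$-divisor on $X$ such that $A-K_X$ is nef, and $B$ an effective $\mathbb{Q}$-divisor such that $(X,B)$ is klt. Let $M$ be a Cartier divisor such that $M-(K_X+B)-\theta A$ is nef and big. Then $H^q_{(p)}(Y,M)=0$ for every covering $Y$ and every $q>0$.
\end{Thm}

\begin{proof}
The case $p=2$ is known (\cite{CD} \S4), so we assume that $\theta>0$. By Kodaira's lemma, we can add a small effective $\mathbb{Q}$-divisor to $B$ so that $(X,B)$ stays klt and $M-(K_X+B)-\theta A$ becomes ample. Then the $\mathbb{Q}$-divisor $L=M-(K_X+B)$ is ample, and so is $L-\theta K_X$. We apply Theorem~\ref{weight} to a multiple of $L$. We obtain a K\"ahler form $\omega$ in $2\pi c_1(L)$ and a weight satisfying (\ref{psh}) with $\theta t<1$. We take $f$ and $W$ as in Lemma~\ref{adapt}, and again discard the components where $f=0$.

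The line bundle $M-K_X$ has a singular metric $he^{-\varphi}$ with curvature $\omega+2\pi[B]$, where $h$ is smooth, and $\varphi$ is bounded above and smooth outside $B$. Since $(X,B)$ is klt, $e^{-\varphi}$ is integrable on $X$. By (W2), the suprema of $W$ on the sheets over a small ball have a finite sum. Hence
\[
\int|f|^2W^{-\theta}e^{-\varphi}\le C\int We^{-\varphi}<\infty.
\]
Outside $\pi^{-1}(\mathrm{Supp}\,B)$, the metric $he^{-\varphi}W^{-\theta}$ is smooth and has curvature at least $(1-\theta t)\omega$. This open set covers a quasi-projective manifold, so it carries a complete K\"ahler metric. By (B), we obtain $u$ with $\int|u|^2W^{-\theta}<\infty$ and $\db u=f$ on $Y$. Then $u\in L^p$ by (\ref{holder}).
\end{proof}

\begin{Cor}\label{dual}
Let $2\le p\le\infty$, and let $L$ be an ample line bundle such that $L-(1-2/p)K_X$ is nef. Then $H^q_{(p)}(Y,\Omega^r\otimes L^{-1})=0$ for every covering $Y$ and $r+q<n$.
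\end{Cor}

\begin{proof}
Theorem~\ref{main} applies to the conjugate exponent $p'$. Let $f$ be a closed $L^{-1}$-valued $(r,q)$-form in $L^p$, and $\phi$ an $L$-valued test form of type $(n-r,n-q)$. By the theorem, there is a form $\phi'$ with $\db\phi'=\db\phi$ and $\Vert\phi'\Vert_{p'}\le C\Vert\db\phi\Vert_{p'}$, and we can write $\phi-\phi'=\db\eta$ with $\eta\in L^{p'}$.

Since $Y$ is complete and $p'<\infty$, cutting off and regularizing shows that $\eta$ is a limit of test forms in the graph norm of $\db$. Hence $\int f\wedge\db\eta=0$, and
\[
\Bigl|\int f\wedge\phi\Bigr|\le C\Vert f\Vert_p\Vert\db\phi\Vert_{p'}.
\]
If $q=0$, this means that $f=0$. Otherwise the Hahn--Banach theorem gives a primitive of $f$ in $L^p$.
\end{proof}

The term $\theta K_X$ in Theorem~\ref{main} is necessary:

\begin{Expl}\label{ball}
Let $n\ge2$, and let $X$ be the quotient of the unit ball $\tX\subset\mathbb{C}^n$ by a torsion free cocompact lattice in $SU(n,1)$, which exists by \cite{Bo}. The tautological line bundle on the ball has a frame $e$ and an invariant metric with $|e|^2=1-|z|^2$. It descends to an ample line bundle $H$ on $X$, and $K_X=(n+1)H$. For an integer $k$ with $n+2\le k\le2n$, we put $p=2n/k$ and
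\[
L=(k-n-1)H\equiv\Bigl(\frac n{n+1}\cdot\frac2p-1\Bigr)K_X.
\]
We claim that $H^1_{(p)}(\tX,K_X+L)\ne0$.

The invariant volume form is $(1-|z|^2)^{-n-1}dV$, where $dV$ is a multiple of the Lebesgue measure. Hence, for a section $\psi e^k$ of $K_X+L=kH$,
\[
\Vert\psi e^k\Vert_p^p=\int\frac{|\psi|^p}{1-|z|^2}\,dV.
\]
This is infinite if $\psi$ is holomorphic and not zero, so $\db$ is injective on $L^p$ sections. The function $\rho=-\log(1-|z|^2)$ has bounded gradient for the invariant metric. Let $\chi$ be a smooth function on $\mathbb{R}$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and let $u_R=\chi(\rho-R)e^k$. As $R\to\infty$, the norm $\Vert u_R\Vert_p$ tends to infinity, while $\Vert\db u_R\Vert_p$ stays bounded. So the range of $\db$ is not closed, and the claim follows.

A given rational number $p\in[1,2)$ arises in this way for arbitrarily large $n$. Therefore $2/p-1$ cannot be replaced by a smaller number independent of the dimension.
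\end{Expl}

\section{Banach coefficients}

A {\em bounded representation} is a complex Banach space $V$ with a linear action of $\Gamma$ such that $\sup_\gamma\Vert\gamma\Vert<\infty$. Let $\cO(V)$ be the sheaf of holomorphic sections of the associated flat bundle on $X$. For example, if $\Phi$ is a fiber of a covering $Y$, then $\cO(\ell^p(\Phi))=\cO_{(p)}$ by the mean value inequality and the Cauchy estimates.

\begin{Thm}\label{banach}
Let $V$ be a bounded representation of $\Gamma$, and $L$ an ample line bundle on $X$ such that $L-K_X$ is nef.

(1) $H^q(X,\Omega^r\otimes L\otimes\cO(V))=0$ for $r+q>n$. In particular, $H^q_{(p)}(Y,\Omega^r\otimes L)=0$ in this range for every covering $Y$ and all $1\le p\le\infty$.

(2) $H^q(X,\Omega^r\otimes L^{-1}\otimes\cO(V))=0$ for $r+q<n$.

(3) If $M$ satisfies the assumptions of Theorem~\ref{KV} with $\theta=1$, then $H^q(X,M\otimes\cO(V))=0$ for $q>0$.
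\end{Thm}

\begin{proof}
A short exact sequence of bounded representations induces a short exact sequence of sheaves. Indeed, by the open mapping theorem, the Taylor coefficients of a holomorphic germ with values in the quotient can be lifted with comparable norms.

(1) Let $E=\Omega^r\otimes L$. We prove the assertion for all $V$ at once by descending induction on $q$. It is trivial for $q>2n$. Let $I$ be the unit ball of $V$, regarded as a discrete set with trivial action. The map $(\gamma,x)\mapsto\gamma x$ defines a bounded equivariant surjection $\ell^1(\Gamma\times I)\to V$, whose kernel $V'$ is again a bounded representation. We obtain an exact sequence
\[
H^q(X,E\otimes\cO(\ell^1(\Gamma\times I)))\to H^q(X,E\otimes\cO(V))\to H^{q+1}(X,E\otimes\cO(V')).
\]
The first term is $H^q_{(1)}(\tX\times I,E)$ by (\ref{dolb}), and vanishes by Theorem~\ref{main}. The last term vanishes by induction.

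(2) Let $E=\Omega^r\otimes L^{-1}$, and let $I$ now be the unit ball of the dual space of $V$. The map $x\mapsto(\ell(\gamma^{-1}x))_{(\gamma,\ell)}$ embeds $V$ equivariantly as a closed subspace of $\ell^\infty(\Gamma\times I)$. If $V''$ is the quotient, then
\[
H^{q-1}(X,E\otimes\cO(V''))\to H^q(X,E\otimes\cO(V))\to H^q_{(\infty)}(\tX\times I,E)
\]
is exact. We conclude by Corollary~\ref{dual} and ascending induction on $q$.

(3) We argue as in (1), using Theorem~\ref{KV}.
\end{proof}

For unitary representations the classical proof needs no condition on $L-K_X$. For general $V$, Example~\ref{ball} with $k=2n$ shows that (1) fails for $V=\ell^1(\Gamma)$ and $L\equiv\frac{n-1}{n+1}K_X$.

Finally we obtain an effective freeness statement which is uniform in the representation.

\begin{Cor}
Let $V$ and $L$ be as in Theorem~\ref{banach}, $H$ a very ample divisor, and $M=K_X+L+nH$. Then every vector in every fiber of $M\otimes\cO(V)$ is the value of a global section. In particular, for every covering $Y$ and $1\le p\le\infty$, arbitrary $\ell^p$ values on a fiber of $Y\to X$ are attained by a holomorphic $L^p$ section of $M$ on $Y$.
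\end{Cor}

\begin{proof}
For a given point $x\in X$, we choose $n$ members of $|H|$ which meet transversally in a finite set $Z$ containing $x$, and tensor their Koszul complex with $M\otimes\cO(V)$. The result is exact outside $Z$, where one of the equations is a unit. At a point of $Z$ the equations are local coordinates, and they form a regular sequence on the module of convergent power series with coefficients in $V$. Thus we have a resolution of the direct sum of the fibers over $Z$. Its terms are direct sums of the sheaves $(K_X+L+kH)\otimes\cO(V)$ with $0\le k\le n$, which have no higher cohomology by Theorem~\ref{banach}. Hence the evaluation of global sections on $Z$ is surjective.
\end{proof}

\end{document}
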